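\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Which trends in tail dependence can be detected?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which trends in the tail copula of a multivariate time series can be told apart from changes in its marginals. We introduce a rank estimator, with no bandwidth, of a one-to-one transform of the integrated tail copula. Based on $k$ extremes, it is asymptotically Gaussian at rate $1/\sqrt k$ and equivalent to its version with known marginals. This holds for every tail copula, in every dimension and under serial dependence, with only a bound on the local variation of the marginals. We then consider heteroscedastic extremes whose scedasis ratios have an arbitrarily small H\"older exponent $\beta$. Each direction of trend has an order $j\in\{2,3,\ldots,\infty\}$. One test detects, at rate $1/\sqrt k$, all trends with $\beta>1/(2j)$; in smooth families no test does so if $\beta<1/(2j)$. All these thresholds occur. The threshold is $1/4$ in the H\"usler--Reiss model and $0$ in the logistic model.

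\medskip\noindent
\textbf{MSC 2020 subject classifications:} Primary 62G32, 62G10; secondary 62C20, 60F17.

\medskip\noindent
\textbf{Keywords:} Functional central limit theorem, Heteroscedastic extremes, Minimax testing, Serial dependence, Tail copula.
\end{abstract}

\section{Introduction}

When joint extremes become more frequent, the cause may lie in the marginal distributions or in the tail copula. Separating the two is the basic problem in the study of trends in tail dependence. Einmahl and Zhou (2026) showed that this can be done for independent bivariate data when the model is smooth in all its arguments. Financial and climate data, however, are serially dependent, their marginals may be rough, jump or change shape, and the tail copulas of factor models are not differentiable. In this paper we ask which trends can still be detected in such circumstances, and which cannot be detected by any method.

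We observe random vectors $X_i=(X_{i1},\ldots,X_{id})$, $i=1,\ldots,n$, where $d\ge2$ is fixed and all distributions may depend on $n$. The marginal survival functions $\bar F_{il}$ are continuous. Put $U_{il}=\bar F_{il}(X_{il})$, let $C_i$ be the distribution function of $U_i$, and let $R_i(x)=\lim_{t\downarrow0}C_i(tx)/t$ be its tail copula. Tail copulas are the functions
\[
R(x)=\E\min_l x_l\Theta_l,\qquad x\in[0,\infty)^d,
\]
with $\Theta_l\ge0$ and $\E\Theta_l=1$; see de Haan and Ferreira (2006, Chapter 6). They are non-decreasing, concave, homogeneous (always meaning of order one) and bounded by $\min_lx_l$. The extremes are heteroscedastic if, in the tail, $\bar F_{il}$ is a fixed function times $c_l(i/n)$. The $c_l$ are the scedasis functions.

Let $\xi_1,\ldots,\xi_d$ be independent standard exponential variables. For a continuous homogeneous function $H$ on $[0,\infty)^d$ define, with products of vectors taken componentwise,
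\begin{equation}\label{star}
H^*(x)=\E H(x\xi)=\int H(u)\prod_{l}x_l^{-1}e^{-u_l/x_l}\,du,\qquad x\in(0,\infty)^d .
\end{equation}
This is a Laplace transform. Hence $H^*$ is real analytic, and its restriction to any open set determines $H$. For a tail copula, $R^*(x)=\E\,(\sum_l1/(x_l\Theta_l))^{-1}$, so that $R/d\le R^*\le R$. We estimate the time integral of $R_i^*$.

Our first result is a functional central limit theorem for this estimator. It allows serial dependence and needs neither differentiability of the tail copulas nor proportional marginal tails. The transform is needed: in this generality the integrated tail copula itself cannot be estimated at the usual rate $1/\sqrt k$.

Our main result concerns scedasis functions whose ratios are only H\"older continuous with some exponent $\beta>0$. Fast oscillations of the marginals can then imitate a change in dependence. We show that, at the scale $1/\sqrt k$, they can imitate only a finite-dimensional space of changes. For $d=2$ and smooth $R$, and apart from a boundary case, it is spanned by
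\[
v^j\,\frac{\partial^jR(u,v)}{\partial v^j},\qquad 2\le j<\frac1{2\beta}.
\]
Every other trend is detected at rate $1/\sqrt k$ by one explicit test, however small $\beta$ is.

Univariate heteroscedastic extremes were introduced by Einmahl, de Haan and Zhou (2016) and extended to time series by B\"ucher and Jennessen (2024). A changing extreme value index is studied in de Haan and Zhou (2021) and Li and Peng (2026).

In the multivariate case the closest work is Einmahl and Zhou (2026), from which we take the problem and the use of an integrated tail copula. That paper assumes independent observations, Lipschitz scedasis functions, and a tail copula with Lipschitz partial derivatives and two time derivatives. Drees (2023) tests for a constant spectral measure of independent regularly varying vectors, whose components share a tail index. Hu and Hou (2024) test for a constant tail copula when the scedasis functions coincide. The break tests of B\"ucher, J\"aschke and Wied (2015) and Hoga (2018) do not address unknown marginal trends.

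Several ideas come from elsewhere. Our statistic is a relative of the concurrence probability of Dombry, Ribatet and Stoev (2018). That a rough mean can imitate a variance, with threshold $1/4$, is known in regression (Wang et al., 2008). Removing nuisance effects by projecting out higher derivatives is in the spirit of Waterman and Lindsay (1996). Our lower bounds use random perturbations and moment matching, as in Lepski, Nemirovski and Spokoiny (1999).

Section 2 contains the estimator, the test, the conditions and the theorems. The proofs are in Section 3. Section 4 gives examples.

\section{Main Results}

We first define the estimator and the test. We then give two basic conditions and two alternative conditions on the marginals, and finally state the limit theorem and the detection thresholds.

\subsection{The estimator and the test}

Fix $T>1$ and let $Q=[1/T,T]^d$. Choose positive integers $N=N(n)$ and $L=L(n)$, and put
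\[
m=\Big\lfloor\frac{n}{(N+1)L}\Big\rfloor,\qquad k=mL .
\]
Here $k\sim n/N$ is the usual intermediate sequence, and $L$ is a lag beyond which serial dependence is negligible. For independent data $L=1$. Define the \emph{windows}
\[
I_w=(w-1)(N+1)L+\{1,\ldots,NL\},\qquad w=1,\ldots,m .
\]
The residue classes modulo $L$ split each window into $L$ \emph{groups} of size $N$. With $\kappa(x)=(\sum_l1/x_l)^{-1}$ and $p_l(x)=\kappa(x)/x_l$, define for a group $G$
\begin{equation}\label{SG}
S_G(x)=\kappa(x)\sum_{i\in G}\ \prod_{j\in G\setminus\{i\}}\Big(1-\sum_{l=1}^dp_l(x)\,1\{X_{jl}\ge X_{il}\}\Big).
\end{equation}
Suppose that each pair in $G$ is compared in one coordinate, drawn independently with probabilities $p_l(x)$. The sum over $i$ is then the probability that some observation wins all its comparisons. Thus $0\le S_G\le\kappa$. The local and integrated estimators are
\[
\widehat R_w=\frac1L\sum_{G\subset I_w}S_G,\qquad \widehat I(x;s)=\frac1m\sum_{w\le ms}\widehat R_w(x),\qquad \widehat R=\widehat I(\cdot\,;1).
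\]
Their target is $I_n(x;s)=m^{-1}\sum_{w\le ms}\bar R_w^*(x)$, where $\bar R_w$ is the average of $R_i$ over $I_w$. Write $\|H\|=\sup_{[0,1]^d}|H|$. If $R_i=R(\cdot\,;i/n)$ and $s\mapsto R(\cdot\,;s)$ has bounded variation in this norm, then $I_n(x;s)=\int_0^sR^*(x;t)\,dt+O(1/m)$. The integral is the transform of the integrated tail copula.

For a multi-index $\nu$ put $D^\nu f(x)=x^\nu\partial^\nu f(x)$, and for $J\ge1$ let
\[
V_J(f)=\operatorname{span}\{D^\nu f:\ 2\le|\nu|\le J\}\subset L^2(Q).
\]
Let $\widehat\Pi$ be the orthogonal projection of $L^2(Q)$ onto $V_J(\widehat R)^\perp$. For $J=1$ it is the identity. With independent standard normal multipliers $M_w$, independent of the data, define
\begin{align*}
T_n&=\max_{r\le m}\Big\|\frac{\sqrt k}m\sum_{w\le r}\widehat\Pi(\widehat R_w-\widehat R)\Big\|_2,\\
T_n^M&=\max_{r\le m}\Big\|\frac{\sqrt k}m\sum_{w=1}^m\Big(1\{w\le r\}-\frac rm\Big)M_w\,\widehat\Pi(\widehat R_w-\widehat R)\Big\|_2 .
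\end{align*}
Fix $\alpha\in(0,1)$ and let $\widehat q$ be the $(1-\alpha)$-quantile of $T_n^M$ given the data. \emph{The test rejects a constant tail copula if $T_n>\widehat q\vee\eta$.} The arbitrarily small constant $\eta>0$ only serves to cover degenerate limits, such as the one under tail independence.

\subsection{Conditions}

Throughout, $K\ge1$ is a constant and $\tau=\log^2k$. The first condition removes the usual bias of tail estimation.

\begin{condition}\label{c1}
As $n\to\infty$, we have $k\to\infty$, $L=o(\sqrt k)$, $\sqrt k=o(N)$, and
\[
\sqrt k\,\max_i\sup_{u\in[0,\tau]^d}\frac{|NC_i(u/N)-R_i(u)|}{(1+|u|)^K}\to0 .
\]
\end{condition}

For example, if $|C_i(u)-R_i(u)|\le K|u|^{1+b}$ for some $b>0$, it suffices that $\sqrt kN^{-b}\to0$.

The next condition is of a standard type for time series extremes, see Drees (2003). It does not require stationarity, so the clustering of extremes may itself change over time. Let $\beta_{\rm mix}(t)$ be the maximum over $i$ of the $\beta$-mixing coefficient between $(X_j)_{j\le i}$ and $(X_j)_{j\ge i+t}$.

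\begin{condition}\label{c2}
We have $n\beta_{\rm mix}(\lceil L/2\rceil)\to0$. For a fixed summable sequence $\rho\ge 0$,
\[
\P(U_{il}\le u,\ U_{i+t,l'}\le u)\le\rho(t)u+Ku^2
\]
for all $i,l,l'$, $1\le t\le L$ and $u\ge0$.
\end{condition}

Both conditions on the marginals involve only the tail regions
\[
\mathcal Y_{il}=\{y:\ k^{-1/3}\le N\bar F_{il}(y)\le\tau\}.
\]
The first imposes no model. Define
\[
\delta_w=1\wedge\max_l\max_{i,j\in I_w}\sup_{y\in\mathcal Y_{il}}\Big|\frac{\bar F_{jl}(y)}{\bar F_{il}(y)}-1\Big|,\qquad
\omega_w=\max_{i,j\in I_w}\|R_i-R_j\| .
\]

\begin{condition}\label{c3}
$\displaystyle\frac{\sqrt k}m\sum_{w=1}^m(\delta_w^2+\delta_w\wedge\omega_w)\to0$.
\end{condition}

If the tail copulas have bounded variation in time, this only asks that the root mean square of the $\delta_w$ be $o(k^{-1/4})$. If the mean of the $\delta_w$ is $o(k^{-1/2})$, the sequence $R_1,\ldots,R_n$ may be arbitrary.

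The alternative condition describes heteroscedastic extremes of any roughness $\beta\in(0,1]$.

\begin{condition}\label{c4}
We have $L=k^{o(1)}$. There are functions $c_l:[0,1]\to[1/K,K]$, possibly depending on $n$, such that the ratios $c_l/c_1$ are $\beta$-H\"older with constant $K$ and
\[
\sqrt k\,\max_{l,w}\max_{i,j\in I_w}\sup_{y\in\mathcal Y_{il}}\Big|\frac{\bar F_{jl}(y)}{\bar F_{il}(y)}-\frac{c_l(j/n)}{c_l(i/n)}\Big|\to0 .
\]
\end{condition}

A factor common to all $c_l$, such as a shared seasonal cycle, needs no regularity at all.

\subsection{Theorems}

Let $S_G^0$, $\widehat R_w^0$ and $\widehat I^0$ be the statistics computed from $-U_i$ instead of $X_i$. They would be available if all marginals were known. Put
\[
\Gamma_n(x,x';s)=\frac Lm\sum_{w\le ms}\Cov\big(\widehat R_w^0(x),\widehat R_w^0(x')\big).
\]

\begin{theorem}\label{t1}
Assume Conditions \ref{c1}--\ref{c3}. Then
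\[
\sqrt k\sup_{Q\times[0,1]}|\widehat I-\widehat I^0|\stackrel{\P}{\to}0 .
\]
Every subsequence has a further subsequence along which $\Gamma_n$ converges pointwise. Along any sequence with $\Gamma_n\to\Gamma$,
\[
\sqrt k\,(\widehat I-I_n)\leadsto W\qquad\text{in }\ell^\infty(Q\times[0,1]),
\]
where $W$ is a continuous centered Gaussian process with $\Cov(W(x;s),W(x';s'))=\Gamma(x,x';s\wedge s')$.
\end{theorem}

We turn to testing. A \emph{trend of size $\lambda=\lambda_n\to0$ in direction $H$} is a sequence with
\begin{equation}\label{trend}
\max_i\|R_i-R-\lambda g(i/n)H\|=o(\lambda).
\end{equation}
Here $R$ is a fixed tail copula, $H\not\equiv0$ is continuous and homogeneous, and $g$ has bounded variation on $[0,1]$ and is not almost everywhere constant. Abrupt changes are included. The \emph{order} of $H$ at $R$ is
\[
\ord(H)=\inf\{J:\ H^*\in V_J(R^*)\}\in\{2,3,\ldots,\infty\}.
\]
By analyticity it does not depend on $Q$.

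\begin{theorem}\label{t2}
Assume Conditions \ref{c1} and \ref{c2}, and either
\begin{center}
{\rm(a)} Condition \ref{c3} and $J=1$, \quad or \quad {\rm(b)} Condition \ref{c4} and $(J+1)\beta>1/2$.
\end{center}
\begin{enumerate}
\item[\rm(i)] If $R_i=R$ for all $i$, where $R$ is any tail copula, then $\limsup\P(T_n>\widehat q\vee\eta)\le\alpha$. The limit is $\alpha$ if $T_n$ has a limit law whose $(1-\alpha)$-quantile is at least $\eta$.
\item[\rm(ii)] Assume \eqref{trend}, with $R\not\equiv0$ if $J\ge2$. If $\ord(H)>J$ and $\sqrt k\lambda\to\infty$, the power tends to one. For $J=1$ this covers every direction.
\item[\rm(iii)] In case {\rm(a)}, the power also tends to one if $R_i=R(\cdot\,;i/n)$ for a fixed map $s\mapsto R(\cdot\,;s)$ of bounded variation that is not almost everywhere constant.
\end{enumerate}
\end{theorem}

The restriction on the order is not a defect of this test. Put $\sigma(u)=1+\log(\max_lu_l/\min_lu_l)$. We call tail copulas $R_\theta$, $|\theta|\le\theta_0$, a \emph{smooth family} if $R_\theta(x)=\int_{(0,x]}r_\theta$, where $r_\theta(u)$ is positive and infinitely differentiable in $(\theta,u)$ for $u\in(0,\infty)^d$, and, uniformly in $\theta$:
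\begin{itemize}
\item $\int_{\{u_l\le1\}}r_\theta=1$ for each $l$, and $\int_{\{\min_lu_l\le1,\ \sigma(u)>y\}}r_\theta\le Ke^{-y/K}$ for $y>0$;
\item each ratio $|\partial_\theta^jD^\nu r_\theta(u)|/r_\theta(u)$ is bounded by a polynomial in $\sigma(u)$.
\end{itemize}
Write $R=R_0$ and $H=\partial_\theta R_\theta|_{\theta=0}$. These bounds allow differentiation under the integral sign. They give $\|R_\theta-R-\theta H\|=O(\theta^2)$ and $|D^\nu R(x)|\le C_\nu\min_lx_l$, and hence $(D^\nu R)^*=D^\nu R^*$. Since the transform is one-to-one,
\begin{equation}\label{orddirect}
\ord(H)\le J\quad\Longleftrightarrow\quad H=\sum_{2\le|\nu|\le J}b_\nu D^\nu R\ \text{ for some constants }b_\nu .
\end{equation}

\begin{theorem}\label{t3}
Consider a smooth family with $H\not\equiv0$ and $0<\beta<1/(2\ord(H))$. Let $g$ have bounded variation, and let $L=1$, $k\to\infty$, $\sqrt k=o(N)$. There is an $\eps>0$ such that the following holds whenever $0\le\lambda\le k^{-1/2+\eps}$. There are classes $\mathcal P_{0n}$ and $\mathcal P_{1n}$ of laws of independent observations, satisfying Conditions \ref{c1}, \ref{c2} and \ref{c4} uniformly, with $R_i=R$ on $\mathcal P_{0n}$ and $R_i=R_{\lambda g(i/n)}$ on $\mathcal P_{1n}$, such that for every sequence of tests $\phi_n$
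\[
\inf_{P\in\mathcal P_{1n}}\E_P\phi_n\le\sup_{P\in\mathcal P_{0n}}\E_P\phi_n+o(1).
\]
\end{theorem}

Theorems \ref{t2} and \ref{t3} together give the threshold.

\begin{corollary}\label{cor}
Under Conditions \ref{c1}, \ref{c2} and \ref{c4}, consider trends $R_i=R_{\lambda g(i/n)}$ in a smooth family, with $g$ and $H$ as in \eqref{trend}. If
\[
\beta>\frac1{2\ord(H)},
\]
the test with $J=1\vee\lfloor1/(2\beta)\rfloor$ has asymptotic level at most $\alpha$, and its power tends to one whenever $\lambda\to0$ and $\sqrt k\lambda\to\infty$. This test uses no knowledge of the family or of $g$. If $\beta<1/(2\ord(H))$, no test has both properties.
\end{corollary}

Lastly, Theorem \ref{t1} has no analogue for the untransformed integrated tail copula.

\begin{proposition}\label{p0}
Let $d=2$, $L=1$, $k\to\infty$ and $\sqrt k=o(N)$. There are classes $\mathcal P_n$ of laws of independent observations, satisfying Conditions \ref{c1}--\ref{c4} uniformly with $\beta=1$, and with $R_i=R(\cdot\,;i/n)$ uniformly Lipschitz in time, such that for every estimator $\widetilde I$
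\[
\liminf_{n\to\infty}\sup_{P\in\mathcal P_n}P\Big(\Big|\widetilde I-\int_0^1R(1,1;s)\,ds\Big|\ge\frac{k^{-2/5}}{100\log k}\Big)\ge\frac12 .
\]
\end{proposition}

\begin{remark}\rm
The lower bounds refer to our conditions, which restrict the marginals and copulas only in the region of the roughly $k\log^2k$ most extreme observations. Assumptions on less extreme observations may carry extra information about the scedasis functions. We do not settle the boundary case $2\beta\ord(H)=1$ or the exact detection rate below the threshold.
\end{remark}

\begin{remark}\rm
For $d>2$ the extremal dependence structure is described by the tail copulas of all subvectors. The results apply to each subvector for which the conditions hold.
\end{remark}

\section{Proofs}

\subsection{Notations}

Positive constants $C,c$ may change from line to line. They do not depend on $n$, the window, the group or $x$, and $n$ is taken large. The norms $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_{C^q}$ refer to $Q$, and $\one=(1,\ldots,1)$. By \eqref{star}, each derivative of $H^*$ is bounded by $C\|H\|$ on a given compact subset of $(0,\infty)^d$. For $i\in I_w$ we have $i/n\in[(w-2)/m,w/m]$.

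We use the standard \emph{coupling bound} (Eberlein, 1984): if $r$ successive blocks of observations are at distance at least $t$ from each other, their joint law is within $(r-1)\beta_{\rm mix}(t)$ in total variation of the product of their laws. Since $kN\le n$, the members of a group may be treated as independent at a cost $o(1/k)$. The $m$ windows may be treated as independent at a cost $o(1)$.

Put $K_0=2K^2$. Call a window \emph{comparable} if $\bar F_{jl}(y)/\bar F_{il}(y)\in[1/K_0,K_0]$ for all $l$, all $i,j$ in it and all $y\in\mathcal Y_{il}$. This holds if $\delta_w\le1/4$, and under Condition \ref{c4} it holds for all windows. For a group $G$ in a comparable window define
\[
\Lambda_l(y)=\sum_{j\in G}\bar F_{jl}(y),\qquad Z_{il}=\Lambda_l(X_{il}),\qquad \mathcal Z=(K_0k^{-1/3},\ \tau/K_0).
\]
If $\Lambda_l(y)=z$, the events $\{Z_{il}\le z\}$, $\{X_{il}\ge y\}$ and $\{U_{il}\le\bar F_{il}(y)\}$ agree almost surely. Hence, for $f\ge0$,
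\begin{equation}\label{leb}
\sum_{i\in G}\E f(Z_{il})=\int_0^Nf(z)\,dz .
\end{equation}
By monotonicity and comparability at the ends of $\mathcal Y_{jl}$, the inequality $N\bar F_{jl}(y)>\tau$ implies $\Lambda_l(y)\ge\tau/K_0$, and $N\bar F_{jl}(y)<k^{-1/3}$ implies $\Lambda_l(y)\le K_0k^{-1/3}$. So for all $j\in G$,
\begin{equation}\label{comp}
\Lambda_l(y)\in\mathcal Z\ \Rightarrow\ y\in\mathcal Y_{jl},\qquad\quad
\Lambda_l(y)<\tau/K_0\ \Rightarrow\ N\bar F_{jl}(y)\le K_0\Lambda_l(y)+1 .
\end{equation}
For $z=\Lambda_l(y)\in\mathcal Z$ put
\[
a_{il}(z)=N\bar F_{il}(y)/\Lambda_l(y)\in[1/K_0,K_0].
\]
This does not depend on the choice of $y$, and its average over $i\in G$ is one.

\subsection{Three preliminary lemmas}

The first two lemmas give the mean and the variance. Both assume Conditions \ref{c1} and \ref{c2}.

\begin{lemma}\label{lmean}
Extend each $a_{il}$ outside $\mathcal Z$ by any constant in $[1/K_0,K_0]$, and let $A_i=(a_{il}(\xi_l/p_l(x)))_{l\le d}$. Uniformly in $x\in Q$ and over the groups in comparable windows,
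\[
\E S_G(x)=\frac1N\sum_{i\in G}\E R_i(x\xi A_i)+o(k^{-1/2}).
\]
\end{lemma}

\begin{lemma}\label{lvar}
For every $q$ there is a constant $C_q$ such that $\|S_G\|_{C^q}\le C_q$ for all groups, and
\[
\E\|\widehat R_w-\E\widehat R_w\|_{C^q}^2\le C_q/L
\]
for all comparable windows. If $w=w(n)$ satisfies $\delta_w\to0$, then $L\Var(\widehat R_w(x)-\widehat R_w^0(x))\to0$ for each $x\in Q$.
\end{lemma}

The third lemma makes the estimated projection stable.

\begin{lemma}\label{lalg}
If $f$ is smooth and homogeneous, $V_J(f)$ is spanned by the $D^\nu f$ with $\nu_1=0$ and $2\le|\nu|\le J$. If $R\not\equiv0$ is a tail copula, all the functions $D^\nu R^*$ with $\nu_1=0$, including $R^*$, are linearly independent on $Q$.
\end{lemma}

The lemmas, and the propositions in the next subsection, are proved in Subsection \ref{last}.

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Write $\mu_w=\E\widehat R_w$, $\bar\mu=m^{-1}\sum_w\mu_w$ and
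\[
\zeta_w=\frac{\sqrt k}m(\widehat R_w-\mu_w),\qquad W_n(\cdot\,;s)=\sum_{w\le ms}\zeta_w,\qquad W_n^M(\cdot\,;s)=\sum_{w\le ms}M_w\zeta_w .
\]
Three propositions deal with the bias, the random part and the effect of the projection.

\begin{proposition}\label{pbias}
Under Conditions \ref{c1}--\ref{c3}, $m^{-1}\sum_w\|\mu_w-\bar R_w^*\|_\infty=o(k^{-1/2})$.
\end{proposition}

\begin{proposition}\label{pclt}
Assume Conditions \ref{c1}, \ref{c2}, and \ref{c3} or \ref{c4}. For every $q$, the sum of $\|\zeta_w\|_{C^q}$ over the windows that are not comparable is $o(1)$, and $\sup_s\|W_n(\cdot\,;s)\|_{C^q}=O_P(1)$. Every subsequence has a further subsequence along which $\sum_{w\le ms}\E\zeta_w(x)\zeta_w(x')$, summed over comparable windows, converges pointwise. Along such a sequence $W_n\leadsto W$, the continuous centered Gaussian process with independent increments in $s$ and this limiting covariance. Also $W_n^M\leadsto W$ conditionally on the data, in probability.
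\end{proposition}

\begin{proposition}\label{pdrift}
In the setting of Theorem \ref{t2}, assume \eqref{trend}, or $R_i\equiv R$ and $\lambda=0$. Let $g_w=g(w/m)$, with average $\bar g$. Then $\|\widehat R-R^*\|_{C^J}\stackrel{\P}{\to}0$ and
\[
\frac1m\sum_w\big\|\widehat\Pi(\mu_w-\bar\mu)-\lambda(g_w-\bar g)\widehat\Pi H^*\big\|_2=o_P(\lambda+k^{-1/2}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1}]
The vectors $-U_i$ satisfy the same conditions, with the same copulas and with $\delta_w=0$. Propositions \ref{pbias} and \ref{pclt} therefore give the assertions on $\Gamma_n$ and the weak convergence, with $\widehat I^0$ in place of $\widehat I$. Proposition \ref{pbias} also gives $\sqrt k(\widehat I-\widehat I^0)=W_n-W_n^0+o(1)$ uniformly, where $W_n^0$ is $W_n$ computed from the $-U_i$.

We may treat the windows as independent and drop those that are not comparable. For fixed $x$ the variance of $W_n(x;1)-W_n^0(x;1)$ is then
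\[
\frac1m\sum_wL\Var\big(\widehat R_w(x)-\widehat R_w^0(x)\big).
\]
By Lemma \ref{lvar} the summands are bounded, and they tend to zero uniformly over the $w$ with $\delta_w\le k^{-1/8}$. By Condition \ref{c3} there are $o(m)$ other windows. So the variance tends to zero, and Kolmogorov's inequality gives $\sup_s|W_n(x;s)-W_n^0(x;s)|=o_P(1)$. The $C^1$ bound in Proposition \ref{pclt} makes this uniform in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
It suffices to argue along subsequences as in Proposition \ref{pclt}. We have
\begin{equation}\label{dec}
\frac{\sqrt k}m(\widehat R_w-\widehat R)=\zeta_w-\frac1mW_n(\cdot\,;1)+\frac{\sqrt k}m(\mu_w-\bar\mu).
\end{equation}
The middle term contributes $O_P(m^{-1/2})$ to $T_n^M$. In (i) and (ii), let $\Pi$ be the projection onto $V_J(R^*)^\perp$. If $J=1$ or $R\not\equiv0$, then $\widehat\Pi\to\Pi$ in operator norm, in probability. This follows from Lemma \ref{lalg}, because $\widehat R$ is homogeneous and converges to $R^*$ in $C^J$.

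(i) By Proposition \ref{pdrift} and the triangle inequality, the last term in \eqref{dec} contributes $o_P(1)$ to both $T_n$ and $T_n^M$. Let $J=1$ or $R\not\equiv0$. Then $T_n$ and, conditionally, $T_n^M$ converge in law to
\[
T_\infty=\sup_s\|\Pi(W(\cdot\,;s)-sW(\cdot\,;1))\|_2 .
\]
This is the norm of a centered Gaussian element of a separable Banach space. So either $T_\infty=0$, or its distribution function is continuous, and strictly increasing on $[0,\infty)$. In the first case the rejection probability tends to zero. In the second case $\widehat q$ converges in probability to the $(1-\alpha)$-quantile $q_\infty$ of $T_\infty$, and the rejection probability tends to $\P(T_\infty>q_\infty\vee\eta)$.

If $J\ge2$ and $R\equiv0$, Lemma \ref{lmean} gives $\max_w\|\mu_w\|_\infty=o(k^{-1/2})$. As $\widehat R_w\ge0$, it follows that $\E|W_n(x;s)|\to0$. Hence $W=0$ and $T_n=o_P(1)$.

(ii) By \eqref{dec} and Propositions \ref{pclt} and \ref{pdrift},
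\[
\frac{T_n}{\sqrt k\lambda}\stackrel{\P}{\to}\|\Pi H^*\|_2\,\sup_s\Big|\int_0^sg-s\int_0^1g\Big| .
\]
The limit is positive because $\ord(H)>J$. On the other hand, $\max_r|m^{-1}\sum_{w\le r}M_w(g_w-\bar g)|=O_P(m^{-1/2})$, so the same decomposition gives $T_n^M=o_P(\sqrt k\lambda)$. Thus $\widehat q=o_P(\sqrt k\lambda)$.

(iii) By Theorem \ref{t1}, $T_n/\sqrt k$ converges in probability to
\[
\sup_s\Big\|\int_0^sR^*(\cdot\,;t)\,dt-s\int_0^1R^*(\cdot\,;t)\,dt\Big\|_2 ,
\]
which is positive since the transform is one-to-one. The $\widehat R_w$ are bounded, so Doob's inequality gives $T_n^M/\sqrt k=O_P(m^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{t3} and Proposition \ref{p0}}

Both proofs use the following construction. Put $t=2\tau/N$, so that $nt\le Ck\log^2k$, and let $\mathcal E=\{v\in(0,\infty]^d:\min_lv_l\le t\}$. Let $\mu$ be a measure on $(0,\infty]^d\setminus\{(\infty,\ldots,\infty)\}$ that is homogeneous, with $\mu\{v_l\le1\}=a_l\in[1/2,2]$. Draw $O$ from the restriction of $\mu$ to $\mathcal E$, and set $O=\dagger$ with the remaining probability. Put $X_l=-O_l$ if $O\ne\dagger$ and $O_l\le t$. Let the other coordinates of $X$ be independent and uniform on $(-1,-t)$. The marginals of $X$ are continuous, and
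\[
\bar F_l(-v)=a_lv\quad(0\le v\le t),\qquad\quad C(u)=\mu\big((0,u/a]\big)\quad(u\in[0,\tau/N]^d).
\]
For independent observations of this kind with $a_l=c_l(i/n)$, the approximation errors in Conditions \ref{c1} and \ref{c4} vanish, and Condition \ref{c2} holds. The passage from $O$ to $X$ does not depend on $\mu$, so it suffices to bound distances between laws of $(O_1,\ldots,O_n)$.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $J_0=\ord(H)$. Take $b_\nu$ from \eqref{orddirect}, with $b_\nu=0$ for $|\nu|\le1$. Choose $\eps_1\in(0,1/4)$ with $J_0\beta(1+2\eps_1)<1/2$, and then $\eps>0$ with
\[
\eps<\min\{\eps_1/2,\ \beta,\ 1/2-J_0\beta(1+2\eps_1)\}.
\]
Put $h=1/\lceil k^{1+\eps_1}\rceil$, $h_0=k^{-1-2\eps_1}$ and $\delta=h_0^\beta$. Then $\lambda\delta^{-J_0}\to0$. In this proof $\lesssim$ means ``at most $C\log^Ck$ times''.

\emph{Step 1: the priors.} Cut $[0,1]$ into intervals of length $h$, and call the corresponding index sets $B$ blocks. Let $\psi(s)=1\wedge(\operatorname{dist}(s,h\mathbb Z)/h_0)$. On the interval of block $B$ put
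\[
(c_1(s),\ldots,c_d(s))=\one+\delta\psi(s)Y_B,\qquad Y_B\in[-1,1]^d .
\]
Then $|c_l(s)-c_l(s')|\le\delta\min(2,|s-s'|/h_0)\le2|s-s'|^\beta$, so the ratios are uniformly $\beta$-H\"older. Let $\mu_{a,\theta}$ have density $a_1\cdots a_d\,r_\theta(av)$; in the construction it yields the tail copula $R_\theta$. Write $g_i=g(i/n)$ and $\psi_i=\psi(i/n)$. The classes $\mathcal P_{0n}$ and $\mathcal P_{1n}$ consist of all laws obtained with such scedasis functions, and with $\theta=0$ and $\theta=\lambda g_i$, respectively, for observation $i$.

Let $Y$ be uniform on $[-1,1]^d$. The Gram matrix of the monomials of degree at most $J_0$ is invertible. So there is a polynomial $P$ with
\begin{equation}\label{mom}
\E[P(Y)(\delta Y)^\nu]=\nu!\,b_\nu\quad(|\nu|\le J_0),\qquad \sup_{[-1,1]^d}|P|\le C\delta^{-J_0}.
\end{equation}
Let $g_B$ be one of the values $g_i$, $i\in B$. We take the $Y_B$ independent. Under the alternative they are distributed as $Y$. Under the null hypothesis they have density $1+\lambda g_BP$ with respect to the law of $Y$, which is a probability density by \eqref{mom}. It suffices to show that the two mixtures have total variation distance $o(1)$.

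Since $nh_0\ge Nk^{-2\eps_1}\to\infty$, each block has $|B|\le2nh$ indices, of which a fraction $O(k^{-\eps_1})$ has $\psi_i\ne1$. In particular $|B|t\lesssim k^{-\eps_1}$.

\emph{Step 2: one observation.} Let $\mathcal E'=\{v\in\mathcal E:\sigma(v)\le\tau\}$. By homogeneity $n\mu_{a,\theta}(\mathcal E\setminus\mathcal E')\le Cnte^{-c\tau}\to0$. We may therefore replace $O_i$ by $\dagger$ whenever $O_i\notin\mathcal E'$. Let $f(o;a,\theta)$ be the density of the resulting law with respect to its version at $(a,\theta)=(\one,0)$:
\[
f(v;a,\theta)=\frac{a_1\cdots a_d\,r_\theta(av)}{r_0(v)}\quad(v\in\mathcal E'),\qquad
f(\dagger;a,\theta)=\frac{1-\int_{\mathcal E'}f(\cdot\,;a,\theta)\,d\mu_{\one,0}}{1-\mu_{\one,0}(\mathcal E')} .
\]
Put $e(v)=1$ on $\mathcal E'$ and $e(\dagger)=t$, and let $|a-\one|,|\theta|\le C\delta$. On $\mathcal E'$ each derivative of $f$ in $(a,\theta)$ is $\lesssim f$ in absolute value, and so $|\log f|\lesssim\delta$. Since $\mu_{\one,0}(\mathcal E')\le dt$, we obtain for all $o$ that $|f-1|\lesssim\delta e(o)$, and that the derivatives of $f$ of orders $1,\ldots,J_0+1$ are $\lesssim e(o)$. Moreover,
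\begin{equation}\label{ident}
\partial_\theta f(o;\one,0)=\sum_\nu b_\nu\,\partial_a^\nu f(o;\one,0).
\end{equation}
Indeed, $\mu_{a,\theta}$ has distribution function $R_\theta(ax)$, which satisfies this identity by \eqref{orddirect}. Hence so does its density, and the case $o=\dagger$ follows by integration.

\emph{Step 3: one block.} Put $\Phi(y,z)=\prod_{i\in B}f(O_i;\one+\psi_iy,zg_i)$. The two mixture densities are
\[
\mathcal L_1=\E_Y\Phi(\delta Y,\lambda),\qquad \mathcal L_0=\E_Y\big[(1+\lambda g_BP(Y))\Phi(\delta Y,0)\big].
\]
Let $e_i=e(O_i)$ and let $n_B$ be the number of $i\in B$ with $O_i\ne\dagger$, so that $\sum_ie_i\le n_B+1$. For $|y|,|z|\le\delta$, any product of factors of $\Phi$ lies between $2^{-n_B-1}$ and $2^{n_B+1}$. By Leibniz's rule, the derivatives of $\Phi$ of orders $1,\ldots,J_0+1$ are bounded there by some $\Psi\lesssim C^{n_B}\sum_ie_i$. The terms in which at least two factors are differentiated add up to $\lesssim C^{n_B}\sum_{i\ne j}e_ie_j$. Taylor's formula, $\lambda\le\delta$ and \eqref{mom} give
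\[
\mathcal L_1-\mathcal L_0=\lambda\Big(\partial_z\Phi(0,0)-g_B\sum_\nu b_\nu\partial_y^\nu\Phi(0,0)\Big)+O(\lambda\delta\Psi).
\]
All factors equal one at $(0,0)$. By \eqref{ident}, the terms in the parentheses in which a single factor is differentiated add up to
\[
\sum_{i\in B}\sum_\nu b_\nu\big(g_i-g_B\psi_i^{|\nu|}\big)\,\partial_a^\nu f(O_i;\one,0).
\]
With $\Delta_i=|g_i-g_B|+1\{\psi_i\ne1\}+\delta$, we conclude that
\[
|\mathcal L_1-\mathcal L_0|\lesssim\lambda C^{n_B}\Big(\sum_i\Delta_ie_i+\sum_{i\ne j}e_ie_j\Big),\qquad \mathcal L_1\ge2^{-n_B-1}.
\]
Under the reference law the $O_i$ are independent with $\P(O_i\ne\dagger)\le dt$. As $|B|t\to0$, the expectation of $C^{n_B}$ times a product of $e_i$'s involving $r\le4$ distinct indices is $O(t^r)$. Expanding the squares, and using $t^2(\sum_i\Delta_i)^2\le t\sum_i\Delta_i^2$, we get
\[
\chi_B^2:=\E\frac{(\mathcal L_0-\mathcal L_1)^2}{\mathcal L_1}\lesssim\lambda^2\Big(t\sum_{i\in B}\Delta_i^2+(|B|t)^2\Big).
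\]

\emph{Step 4: all blocks.} Since $g$ has bounded variation, $n^{-1}\sum_{i\le n}\Delta_i^2\le C(h+k^{-\eps_1}+\delta^2)$. Hence
\[
\sum_B\chi_B^2\lesssim\lambda^2k\,(k^{-\eps_1}+\delta^2)\le k^{2\eps}(k^{-\eps_1}+k^{-2\beta}),
\]
so this sum tends to zero. The blocks are independent under both mixtures. The $\chi^2$-divergence of the mixtures is therefore $\prod_B(1+\chi_B^2)-1\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p0}]
At time $s=i/n$ let $\mu$ live on the lines $\{(v,v)\}$, $\{(v,\infty)\}$ and $\{(\infty,v)\}$, with densities $1/2$, $c_1(s)-1/2$ and $1/2$ with respect to $dv$. Then $c_2=1$ and $R(u,v;s)=\frac12\min(u/c_1(s),v)$. Put $h=1/\lceil k^{2/5}\log k\rceil$. We compare $c_1\equiv1$ with
\[
c_1(s)=1+\varsigma_B\operatorname{dist}(s,h\mathbb Z),
\]
where the $\varsigma_B$ are independent fair signs on the blocks of length $h$. All these functions are 1-Lipschitz, so the conditions hold.

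For $c_1\equiv1$ we have $\int_0^1R(1,1;s)\,ds=1/2$. A negative sign leaves the integral unchanged, and a positive sign lowers it by at least $h^2/16$. Under the mixture the integral is thus at most $1/2-h/48$, with probability tending to one.

The density of $O_i$ relative to its law for $c_1\equiv1$ has the form $1+\varsigma_B\varphi_i$, with $\E\varphi_i=0$ and $\E\varphi_i^2\le Cth^2$. So the $\chi^2$-divergence of the mixture satisfies
\[
1+\chi^2\le\prod_B\cosh\Big(\sum_{i\in B}\E\varphi_i^2\Big)\le\exp\big(C(nt)^2h^5\big)\to1 .
\]
For any estimator, the probabilities of an error of at least $h/96$ under $c_1\equiv1$ and under the mixture therefore add up to at least $1-o(1)$.
\end{proof}

\subsection{Proof of the Lemmas and Propositions}\label{last}

\begin{proof}[Proof of Lemma \ref{lmean}]
By coupling we may take the members of $G$ independent. With $y_{ij}=\sum_lp_l\bar F_{jl}(X_{il})$,
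\[
\E S_G(x)=\kappa\sum_{i\in G}\E\prod_{j\ne i}(1-y_{ij}),\qquad \sum_{j\in G}y_{ij}=p\cdot Z_i .
\]
We replace the product by $e^{-p\cdot Z_i}$. Both are at most $e^{1-p\cdot Z_i}$, and $p_l\ge c$ on $Q$. By \eqref{leb}, the events $\{\max_lZ_{il}\ge\tau/K_0\}$ contribute $O(e^{-c\tau})$ in total. Outside these events, \eqref{comp} gives $y_{ij}\le C(1+|Z_i|)/N$ for all $j\in G$. Since $\tau^2/N\to0$, expanding the logarithm bounds the difference by
\[
CN^{-1}(1+|Z_i|)^2e^{-p\cdot Z_i}\le CN^{-1}e^{-cZ_{i1}} .
\]
By \eqref{leb} this contributes $O(1/N)$. Let $z=(\xi_l/p_l)_l=x\xi/\kappa$ be independent of the data. Then $e^{-p\cdot Z_i}=\P(Z_i\le z\mid Z_i)$, and so
\[
\E S_G(x)=\kappa\,\E\sum_{i\in G}\P(Z_i\le z\mid z)+o(k^{-1/2}).
\]
If $z\in\mathcal Z^d$, then $\P(Z_i\le z\mid z)=C_i(zA_i/N)$, and $zA_i\in[0,\tau]^d$ by \eqref{comp}. By Condition \ref{c1} the sum then differs from $N^{-1}\sum_iR_i(zA_i)$ by $o(k^{-1/2})(1+|z|)^K$. For every $z$ both sums are at most $K_0\min_lz_l$, and
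\[
\E\,z_l1\{z_l\notin\mathcal Z\}=O(k^{-2/3}+e^{-c\tau}).
\]
Finally, $\kappa R_i(zA_i)=R_i(x\xi A_i)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lvar}]
\emph{Step 1: deterministic bounds.} Choose $\vartheta<1$ and a bounded open neighborhood $\Omega\subset\mathbb C^d$ of $Q$ on which $\kappa$ and the $p_l$ are bounded and holomorphic, and on which $|\sum_{l\in A}p_l|\le\vartheta$ for every proper subset $A$ of $\{1,\ldots,d\}$. The factor for $(i,j)$ in \eqref{SG} is $\sum_{l:X_{jl}<X_{il}}p_l$. It equals one if $X_j$ is below $X_i$ in all coordinates, and has modulus at most $\vartheta$ otherwise. So if $i$ has position $r$ in a decreasing ordering of some coordinate, the $i$th product has modulus at most $\vartheta^{r-1}$. Hence $|S_G|\le C$ on $\Omega$. Holomorphic functions satisfy
\begin{equation}\label{cauchy}
\|f\|_{C^q}^2\le C_q\int_\Omega|f|^2 ,
\end{equation}
which proves the first claim.

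Let $S_{G\setminus i}$ be \eqref{SG} without observation $i$, and let $n_{il}=\#\{j\in G:X_{jl}>X_{il}\}$. Inserting $i$ adds a product of modulus at most $\vartheta^{n_{i1}}$. It changes the $j$th product only if $X_{jl}\le X_{il}$ for some $l$, and then by at most twice its modulus. Such a $j$ has a position beyond $n_{il}$ in coordinate $l$. Thus $|S_G-S_{G\setminus i}|\le C\sum_l\vartheta^{n_{il}}$. If the members of $G$ are independent, then $\E(\vartheta^{2n_{il}}\mid X_i)\le\exp(-(1-\vartheta^2)(Z_{il}-1))$, and so at each point of $\Omega$
\begin{equation}\label{addone}
\E\big(|S_G-S_{G\setminus i}|^2\mid X_i\big)^{1/2}\le\psi_i:=C\sum_le^{-cZ_{il}} .
\end{equation}

\emph{Step 2: covariances.} Let $G\ne G'$ be groups in a comparable window, with residues at cyclic distance $t\le L/2$. Match their members into successive pairs $(i,j)$ with $|i-j|=t$, leaving at most one single index at each end. These blocks are at least $\lceil L/2\rceil$ apart. At a cost $o(1/k)$ we may take the corresponding data $Y=(Y_1,Y_2,\ldots)$ to be independent.

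Take an independent copy of $Y$. Let $Y^{(r)}$ have block $r$ replaced by its copy, and let $Y^{[r]}$ have blocks $1,\ldots,r$ replaced. We use the identity (Chatterjee, 2008)
\[
\Cov(f(Y),\tilde f(Y))=\frac12\sum_r\E\big[(f(Y)-f(Y^{(r)}))(\tilde f(Y^{[r-1]})-\tilde f(Y^{[r]}))\big].
\]
It follows by telescoping $\tilde f$ and exchanging block $r$ with its copy. Apply it to $S_G(x)$ and the complex conjugate of $S_{G'}(x)$. Single indices contribute nothing. For a pair, condition on the block and its copy, and use the Cauchy--Schwarz inequality and \eqref{addone}. This yields
\[
|\Cov(S_G(x),S_{G'}(x))|\le\sum_{(i,j)}\big(\E\psi_i\psi_j+\E\psi_i\,\E\psi_j\big)+o(1/k).
\]
By \eqref{comp},
\[
\psi_i\le C\sum_le^{-cNU_{il}}+C\sum_le^{-cZ_{il}}1\{Z_{il}\ge\tau/K_0\}.
\]
By \eqref{leb}, and since the $\psi_i$ are bounded, the second sums contribute $O(e^{-c\tau})$ in total. Further, $\E e^{-cNU_{il}}\le C/N$, and by Condition \ref{c2}
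\[
\E e^{-cN(U_{il}+U_{jl'})}\le\int_0^\infty cNe^{-cNu}\,\P(U_{il}\vee U_{jl'}\le u)\,du\le C\Big(\frac{\rho(t)}N+\frac1{N^2}\Big).
\]
There are at most $N$ pairs. Therefore, uniformly in $x\in\Omega$,
\begin{equation}\label{covb}
|\Cov(S_G(x),S_{G'}(x))|\le C\big(\rho(t)+N^{-1}+e^{-c\tau}+k^{-1}\big)=C\rho(t)+o(1/L).
\end{equation}
For a given $G$, each $t$ occurs at most twice. Hence $\E|\widehat R_w(x)-\mu_w(x)|^2\le C/L$ on $\Omega$, and \eqref{cauchy} gives the second claim. The proof of \eqref{covb} also applies when one or both statistics are replaced by $S^0$, for which $Z_{il}=NU_{il}$.

\emph{Step 3: comparison with known marginals.} Let $\delta_w\to0$, take the members of $G\subset I_w$ independent, and fix $r$. For each $l$, the $r+1$ smallest values of $NU_{il}$ converge in law to the first points of a unit Poisson process. With probability tending to one they lie in $[k^{-1/3},\tau]$ and their successive ratios exceed $1+\delta_w$. On this event, if $U_{il}$ is among the $r$ smallest and $U_{jl}>U_{il}$, then
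\[
\bar F_{jl}(X_{il})\le(1+\delta_w)U_{il}<U_{jl},
\]
so that $X_{jl}<X_{il}$. The first $r$ positions in each coordinate are thus the same for $X$ and $-U$, and Step 1 gives $|S_G-S_G^0|\le C\vartheta^r$. As $r$ is arbitrary, $v_n:=\max_G\E|S_G(x)-S_G^0(x)|^2\to0$. By \eqref{covb} and dominated convergence,
\[
L\Var(\widehat R_w(x)-\widehat R_w^0(x))\le v_n+2\sum_{t\ge1}\min\{v_n,C\rho(t)\}+o(1)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lalg}]
Let $\mathbf e_l$ be the unit multi-indices. Euler's relation for $\partial^\nu f$ reads $\sum_lD^{\nu+\mathbf e_l}f=(1-|\nu|)D^\nu f$. The right side vanishes for $|\nu|=1$, and induction on $\nu_1$ gives the first claim.

A linear relation on $Q$ extends to $(0,\infty)^d$ by analyticity. Put $x=(1,e^{t_2},\ldots,e^{t_d})$ and $\varphi(t)=R^*(x)\exp(-\sum_{l\ge2}t_l/d)$. In the variables $t$, the operator $D^\nu$ has constant coefficients and leading term $\partial_t^\nu$. So a non-trivial relation gives $P(\partial_t)\varphi=0$ for a non-zero polynomial $P$. From $R^*(x)\le\min_lx_l$ we get $0\le\varphi(t)\le\exp(-\max_l|t_l|/d)$, so $\varphi$ is integrable. Its Fourier transform is continuous and positive at the origin. Hence $P(\mathrm i\omega)=0$ for all small $\omega\in\mathbb R^{d-1}$, a contradiction.
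\end{proof}

\begin{proof}[Proof of Proposition \ref{pbias}]
We show that $\|\mu_w-\bar R_w^*\|_\infty\le C(\delta_w^2+\delta_w\wedge\omega_w)+o(k^{-1/2})$ uniformly in $w$. This is trivial if $\delta_w>1/4$. Otherwise apply Lemma \ref{lmean} with $a_{il}=1$ outside $\mathcal Z$. Then $|A_{il}-1|\le2\delta_w$ and $N^{-1}\sum_iA_i=\one$. With $u=x\xi$, we must bound the mean of
\[
\Delta=\frac1N\sum_{i\in G}\big(R_i(uA_i)-R_i(u)\big).
\]
Monotonicity and homogeneity give $|\Delta|\le2\delta_wu_1$, so $|\E\Delta|\le C\delta_w$.

For a second bound, let $R$ be one of the $R_i$, $i\in G$, and let $\Delta_R$ be $\Delta$ with each $R_i$ replaced by $R$. Then $|\Delta-\Delta_R|\le C\omega_w|u|$. Let $\gamma$ be a supergradient of the concave function $a\mapsto R(ua)$ at $a=\one$. The function
\[
\varphi(a)=R(u)+\gamma\cdot(a-\one)-R(ua)
\]
is convex and non-negative. On a cube it is therefore bounded by the sum of its values at the vertices. Its linear part cancels both in the average over $i$ and in the sum over the vertices $\one+2\delta_w\varsigma$, $\varsigma\in\{-1,1\}^d$. Hence
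\[
0\le-\Delta_R=\frac1N\sum_i\varphi(A_i)\le\sum_\varsigma\big(R(u)-R(u(\one+2\delta_w\varsigma))\big).
\]
The mean of the right side is $\sum_\varsigma\big(R^*(x)-R^*(x(\one+2\delta_w\varsigma))\big)$. This is $O(\delta_w^2)$ by Taylor's formula for $R^*$, since the first-order terms cancel. Altogether $|\E\Delta|\le C\min(\delta_w,\delta_w^2+\omega_w)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pclt}]
By Lemma \ref{lvar}, $\|\zeta_w\|_{C^q}\le C\sqrt k/m=CL/\sqrt k\to0$. Under Condition \ref{c3} at most $16\sum_w\delta_w^2=o(m/\sqrt k)$ windows are not comparable, and under Condition \ref{c4} there are none. This proves the first claim, and we set $\zeta_w=0$ for these windows. By coupling we take the $\zeta_w$ independent. Lemma \ref{lvar} gives $\E\|\zeta_w\|_{C^q}^2\le C_q/m$ for every $q$.

For an integer $q'>q+d/2$, the Sobolev norm of order $q'$ is a Hilbert norm that lies, up to constants, between the $C^q$ and $C^{q'}$ norms. Doob's inequality in this norm gives $\E\sup_s\|W_n(\cdot\,;s)\|_{C^q}^2\le C$.

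The covariance sums are bounded and uniformly Lipschitz in $(x,x')$. Their increments in $s$ are at most $C(|s-s'|+1/m)$. So they have subsequential limits, and these are continuous. By the functional Lindeberg theorem, $(W_n(x_1;\cdot),\ldots,W_n(x_r;\cdot))$ converges to the corresponding continuous Gaussian process for any $x_1,\ldots,x_r$. The $C^1$ bound extends this to convergence in $\ell^\infty(Q\times[0,1])$.

Given the data, $W_n^M$ is Gaussian with independent increments and covariance $\sum_{w\le ms}\zeta_w(x)\zeta_w(x')$. This sum and $\sum_w\|\zeta_w\|_{C^q}^2$ both have variance at most $\sum_w\E\|\zeta_w\|_{C^q}^4\le CL^2/k\to0$. So the conditional covariance has the same limit in probability, and the sum of squared norms is at most $C+o_P(1)$. The preceding argument now applies conditionally, along almost surely convergent subsequences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pdrift}]
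Put $\eps_n=\lambda+k^{-1/2}$. Since $g$ has bounded variation,
\begin{equation}\label{gvar}
\frac1m\sum_w\max_{i\in I_w}|g(i/n)-g_w|=O(1/m).
\end{equation}
We also use the interpolation inequality on a cube,
\begin{equation}\label{interp}
\|f\|_{C^J}\le C\|f\|_\infty^{1-J/q}\|f\|_{C^q}^{J/q},\qquad q>J .
\end{equation}
As $\widehat R$ is bounded in every $C^q$, the first claim only requires $\|\widehat R-R^*\|_\infty=o_P(1)$. In case (a), both claims now follow from \eqref{gvar} and Propositions \ref{pbias} and \ref{pclt}.

Consider case (b), and put $\delta=m^{-\beta}$. Since $m=k^{1-o(1)}$, we have $\delta^{J+1}=o(k^{-1/2})$.

\emph{Step 1: the mean is a mixture of rescalings.} For $i\in G$ put $a_{il}^0=c_l(i/n)/\bar c_l$, where $\bar c_l$ is the average of $c_l(j/n)$ over $G$. Condition \ref{c4} gives $a_{il}=a_{il}^0+o(k^{-1/2})$ uniformly on $\mathcal Z$, and we set $a_{il}=a_{il}^0$ elsewhere. By Lemma \ref{lmean} and homogeneity,
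\[
\E S_G(x)=\sum_{i\in G}\pi_iR_i^*(xv_i)+o(k^{-1/2}),\qquad \pi_i=\frac{a_{i1}^0}N,\quad v_i=\frac{a_i^0}{a_{i1}^0}.
\]
Here $\sum_i\pi_i=1$ and $\sum_i\pi_iv_i=\one$. The number $v_{il}$ is $(c_l/c_1)(i/n)$ divided by $\bar c_l/\bar c_1$, which is a weighted average of $c_l/c_1$ over $G$. Hence $|v_i-\one|\le C\delta$. Define
\[
f_w(x)=\frac1L\sum_{G\subset I_w}\sum_{i\in G}\pi_iR^*(xv_i),\qquad \bar f=\frac1m\sum_wf_w .
\]
By \eqref{trend} and \eqref{gvar},
\begin{equation}\label{muf}
\frac1m\sum_w\|\mu_w-f_w-\lambda g_wH^*\|_\infty=o(\eps_n).
\end{equation}
With Proposition \ref{pclt} this gives $\|\widehat R-\bar f\|_\infty=O_P(\eps_n)$. The first claim follows, since $\bar f\to R^*$ uniformly. For the second it remains to show that $\max_w\|\widehat\Pi(f_w-\bar f)\|_2=o_P(\eps_n)$.

\emph{Step 2: eliminating $R^*$.} Call an operator of bounded order \emph{small} if it has the form $\sum_{|\nu|\ge2}b_\nu D^\nu$, with constant coefficients $|b_\nu|\le C\delta^{|\nu|}$. By Leibniz's rule, $D^\nu D^{\nu'}$ is a fixed linear combination of the $D^{\nu''}$ with $\nu\vee\nu'\le\nu''\le\nu+\nu'$. So sums and products of small operators are small.

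Expand $R^*(xv_i)$ around $v_i=\one$. The first-order terms cancel because $\sum_i\pi_iv_i=\one$. Thus
\[
f_w=(1+P_w)R^*+O(\delta^{J+1}),\qquad \bar f=(1+\bar P)R^*+O(\delta^{J+1}),
\]
where $P_w$ and its average $\bar P$ are small. Here and below the remainders are uniform in $w$ and hold in every $C^q$. Applying $\sum_{r=0}^J(-\bar P)^r$ to the second equation gives $R^*=\sum_{r=0}^J(-\bar P)^r\bar f+O(\delta^{J+1})$. Therefore
\[
f_w-\bar f=(P_w-\bar P)\sum_{r=0}^J(-\bar P)^r\bar f+O(\delta^{J+1})=\widetilde P_w\bar f+O(\delta^{J+1}),
\]
where $\widetilde P_w$ is small and contains only $D^\nu$ with $2\le|\nu|\le J$. The terms with $|\nu|>J$ have been absorbed in the remainder.

\emph{Step 3: projecting.} By definition $\widehat\Pi\widetilde P_w\widehat R=0$. Hence
\[
\max_w\|\widehat\Pi(f_w-\bar f)\|_2\le C\delta^2\|\widehat R-\bar f\|_{C^J}+C\delta^{J+1}.
\]
By \eqref{interp} and $\eps_n\ge k^{-1/2}$, we have $\|\widehat R-\bar f\|_{C^J}=O_P(\eps_nk^{J/(2q)})$. For $q>J/\beta$ we have $\delta^2k^{J/(2q)}\to0$, so the right side is $o_P(\eps_n)$.
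\end{proof}

\section{Examples}

We verify the marginal condition in a model without proportional tails, and compute the order of some standard trends. Finite-sample behavior is not studied here.

\subsection{Changing marginals}

For continuous increasing functions $h_l$ with range $\mathbb R$, let
\[
\bar F_{il}(y)=1\wedge\exp\Big(-\frac{h_l(y)-b_l(i/n)}{\gamma_l(i/n)}\Big),
\]
where the $\gamma_l$ are positive and bounded away from zero. The choice $h_l(y)=y$ gives exponential tails with changing location and scale. The choice $h_l=\log$ gives Pareto tails whose extreme value indices $\gamma_l(s)$ vary over time and between components.

Suppose that $b_l$ and $\gamma_l$ have finite $p$-variation for some $p\in[2,4)$. This allows monotone trends, jumps at unknown times and Brownian roughness. On $\mathcal Y_{il}$ we have $h_l(y)=O(\log n)$. So $\delta_w$ is at most $C\log n$ times the oscillation of these functions over the window, and Jensen's inequality gives
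\[
\frac1m\sum_w\delta_w^2=O(m^{-2/p}\log^2n).
\]
Condition \ref{c3} therefore holds if $L\log n=k^{o(1)}$ and the tail copulas have bounded variation in time. For geometrically $\beta$-mixing series one can take $L$ of order $\log n$.

\subsection{Orders of trends}

\paragraph{Mixing with tail independence.} Let $R_i=(1-\lambda g(i/n))R$ with $g\ge0$. This is the type of trend simulated by Einmahl and Zhou (2026). Here $H=-R$, and Lemma \ref{lalg} gives $\ord(H)=\infty$ for every $R\not\equiv0$ and every $d$. Such a trend is detectable at rate $1/\sqrt k$ for every $\beta>0$.

\medskip
In the remaining examples $d=2$ and $z=\log(u/v)$. The displayed densities show that the next two families are smooth around each parameter value.

\paragraph{The logistic model.} For $0<\theta<1$,
\[
R_\theta(u,v)=u+v-(u^{1/\theta}+v^{1/\theta})^\theta,\qquad
r_\theta(u,v)=\frac{1-\theta}{\theta\sqrt{uv}}\Big(2\cosh\frac z{2\theta}\Big)^{\theta-2}.
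\]
As $v\downarrow0$ we have $v^j\partial_v^jR_\theta(1,v)=O(v^{1/\theta})$ for all $j\ge2$, whereas $\partial_\theta R_\theta(1,v)\sim\theta^{-1}v^{1/\theta}\log v$. By \eqref{orddirect} and Lemma \ref{lalg} the order is infinite. So a trend in $\theta$ is detectable at rate $1/\sqrt k$ for every $\beta>0$.

\paragraph{The H\"usler--Reiss model.} For $\theta>0$ and a standard normal variable $Z$,
\[
R_\theta(u,v)=\E\min\big(u,\,ve^{\sqrt\theta Z-\theta/2}\big),\qquad
r_\theta(u,v)=\frac1{\sqrt{2\pi\theta uv}}\exp\Big(-\frac{z^2}{2\theta}-\frac\theta8\Big).
\]
The heat equation gives $\partial_\theta R_\theta=\frac12v^2\partial_v^2R_\theta$, so the order is two. A trend in $\theta$ is detectable at rate $1/\sqrt k$ if $\beta>1/4$, and by no test if $\beta<1/4$.

\paragraph{Every order occurs.} Let $R$ be logistic with density $r$, and let $j\ge2$. The function $H=v^j\partial_v^jR$ is the distribution function of the signed density $\partial_a^j[a\,r(u,av)]_{a=1}$. Its two marginals vanish, because the marginals of $a\,r(u,av)$ are affine in $a$. The logistic density satisfies $|D^\nu r|\le C_\nu r$ for all $\nu$. Hence $R+\theta H$, for small $|\theta|$, is a smooth family of tail copulas. By Lemma \ref{lalg}, $\ord(H)=j$. So each of $1/4,1/6,1/8,\ldots$ is the threshold of some trend.

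\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item B\"ucher, A., J\"aschke, S. and Wied, D. (2015). Nonparametric tests for constant tail dependence with an application to energy and finance. \emph{J. Econometrics} 187, 154--168.
\item B\"ucher, A. and Jennessen, T. (2024). Statistics for heteroscedastic time series extremes. \emph{Bernoulli} 30, 46--71.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\item Dombry, C., Ribatet, M. and Stoev, S. (2018). Probabilities of concurrent extremes. \emph{J. Amer. Statist. Assoc.} 113, 1565--1582.
\item Drees, H. (2003). Extreme quantile estimation for dependent data, with applications to finance. \emph{Bernoulli} 9, 617--657.
\item Drees, H. (2023). Statistical inference on a changing extreme value dependence structure. \emph{Ann. Statist.} 51, 1824--1849.
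\item Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. \emph{Statist. Probab. Lett.} 2, 291--293.
\item Einmahl, J. H. J., de Haan, L. and Zhou, C. (2016). Statistics of heteroscedastic extremes. \emph{J. R. Stat. Soc. Ser. B} 78, 31--51.
\item Einmahl, J. H. J. and Zhou, C. (2026). Trends in tail dependence of heteroscedastic extremes. arXiv:2604.11335.
\item de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\item de Haan, L. and Zhou, C. (2021). Trends in extreme value indices. \emph{J. Amer. Statist. Assoc.} 116, 1265--1279.
\item Hoga, Y. (2018). A structural break test for extremal dependence in $\beta$-mixing random vectors. \emph{Biometrika} 105, 627--643.
\item Hu, Y. and Hou, Y. (2024). Bootstrap-based inference for bivariate heteroscedastic extremes with a changing tail copula. arXiv:2411.15819.
\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
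\item Li, S. and Peng, L. (2026). Time-varying tails: estimation, inference, and risk measurement. arXiv:2611.06005.
\item Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. \emph{Ann. Statist.} 36, 646--664.
\item Waterman, R. P. and Lindsay, B. G. (1996). Projected score methods for approximating conditional scores. \emph{Biometrika} 83, 1--13.
\end{list}

\end{document}
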